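\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalized torsion elements of order two: a short proof]{A short proof of the classification of generalized torsion elements of order two in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalized torsion element of order two in a group is a non-trivial element which is conjugate to its inverse.
Himeno, Motegi and Teragaito proved that, in the torsion-free fundamental group of a compact, orientable, irreducible $3$--manifold, such an element comes from a Seifert fibered piece with an exceptional fiber of even index or a non-orientable base, and they described all such elements.
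We give a short proof of both results by letting the element and its conjugator act on a tree and on a plane.
The proof uses neither minimal surfaces, nor the enclosing property of the characteristic submanifold, nor Geometrization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a torsion-free group no positive power of a non-trivial element is trivial, but a product of its conjugates may be.
We write $g^x=x^{-1}gx$.

\begin{definition}
An element $g\ne 1$ of a group $G$ is a \emph{generalized torsion element} if $g^{x_1}\cdots g^{x_k}=1$ for some $k\ge 1$ and $x_1,\dots,x_k\in G$.
The least such $k$ is its \emph{order}.
\end{definition}

Thus the order is two exactly when $g^c=g^{-1}$ for some $c\in G$.
Following \cite{HMT2024}, we then call $(g,c)$ a \emph{generalized torsion pair} of $G$.
The basic example is $(b,a)$ in the Klein bottle group $\langle a,b\mid b^a=b^{-1}\rangle$.

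All $3$--manifolds below, apart from universal covers, are compact, connected and orientable.
A $3$--manifold is \emph{atoroidal} if every embedded incompressible torus in it is boundary parallel.
The \emph{torus decomposition} of an irreducible $3$--manifold $M$ is given by a minimal family $\mathcal{T}$, possibly empty, of disjoint incompressible tori which cut $M$ into atoroidal or Seifert fibered \emph{pieces} \cite{JS1979,J1979}; see \cite[Theorem~1.9]{Hat}.
The pieces are irreducible and $\pi_1$--injective.
On each Seifert fibered manifold $X$ we fix an arbitrary Seifert fibration, with projection $p_X\colon X\to B_X$ to the base surface.

Our purpose is to give a simple proof of the following theorem of Himeno, Motegi and Teragaito.
No condition is imposed on $\partial M$.

\begin{theorem}[\cite{HMT2024}]\label{main}
Let $M$ be an irreducible $3$--manifold such that $G=\pi_1(M)$ is torsion-free, and let $(g,c)$ be a generalized torsion pair of $G$.
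Then the torus decomposition of $M$ has a Seifert fibered piece $X$ such that
\begin{enumerate}
\item[(1)] $g$ and $c$ are simultaneously conjugate into $\pi_1(X)$, and
\item[(2)] some exceptional fiber of $X$ has even index, or $B_X$ is non-orientable.
\end{enumerate}
\end{theorem}

The same argument yields their description of the pairs in $\pi_1(X)$, for which we recall two notions.

\begin{definition}
A generalized torsion pair $(g,c)$ is \emph{primitive} if $g=f^n$, with $(f,c)$ a generalized torsion pair, forces $n=\pm1$.
An \emph{$x_1$--folded loop based at $x_0$} is a loop $\beta\beta^{-1}$ in $B_X$, where $\beta$ is a path from $x_0$ to $x_1$.
When $x_1=x_0$, it is \emph{non-trivial} if $\beta$ cannot be shrunk to $x_0$, with its ends fixed, without its interior passing a cone point.
\end{definition}

As in \cite{HMT2024}, pairs are described up to conjugation, so the base point may be placed on any fiber.

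\begin{theorem}[\cite{HMT2024}]\label{classification}
Let $X$ be an irreducible Seifert fiber space with $\pi_1(X)$ infinite.
Every primitive generalized torsion pair $(g,c)$ of $\pi_1(X)$ has one of the following forms.
\begin{enumerate}
\item[(i)] For an exceptional fiber $t_0$ of even index over $x_0$, the element $c$ is a power of $t_0$, and $g$ projects to a non-trivial, orientation preserving $x_0$--folded loop based at $x_0$.
\item[(ii)] For distinct exceptional fibers $t_0,t_1$ of even indices over $x_0,x_1$, the element $c$ is a power of $t_0$, and $g$ projects to an $x_1$--folded loop based at $x_0$.
\item[(iii)] The element $g$ is a regular fiber, and $c$ projects to an orientation reversing loop of $B_X$.
\item[(iv)] There is an immersed horizontal Klein bottle on which $g$ is an orientation preserving loop and $c$ is an orientation reversing loop. In this case $B_X=\mathbb{R}P^2$, or $X$ is a circle bundle over the Klein bottle.
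\end{enumerate}
\end{theorem}

The proof in \cite{HMT2024} realizes a pair by a map of the Klein bottle and then improves this map.
The map is moved into a Seifert fibered piece by the enclosing property of the characteristic submanifold \cite{JS1979}, and Geometrization is used when $M$ is not Haken.
It is then made an immersion \cite{HH1985}, and made vertical or horizontal by Hass's theorem on minimal surfaces \cite{Hass1984}, whose extension to manifolds with boundary is credited to a private communication.
Finally, the circle foliations of the Klein bottle and their images are analyzed.

None of these steps is needed here.
We use instead two immediate consequences of $g^c=g^{-1}$:
\begin{equation}\label{eq:basic}
gc^2=c^2g,\qquad (gc)^2=c^2.
\end{equation}
The first, read on the tree dual to $\mathcal{T}$, leads to Theorem~\ref{main}(1).
The second says that $c$ and $gc$ are different square roots of one element.
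Comparing them as isometries of a plane gives Theorem~\ref{main}(2) and Theorem~\ref{classification}.
Besides basic facts on Seifert fibrations and trees, we quote only the torus and annulus theorems, and only for atoroidal manifolds.

Several ingredients have appeared before.
The relation with square roots is noted by Ito \cite[Proposition~2.9]{Ito2023}.
For Seifert fiber spaces, Das and Das \cite{DD2024} already avoid minimal surfaces, and we share with them the use of half-turns in the base orbifold group.
They classify the reversible elements of that group, separately for orientable and non-orientable bases, and then lift them by computing in presentations.
Here this work is replaced by Lemma~\ref{plane}, which treats all bases together and also locates $c$.
Lemma~\ref{walls} is standard; compare de la Harpe and Weber \cite{HW2014}.
Proposition~\ref{noaxis} is a weak form of the acylindricity of the torus decomposition, due to Pr\'eaux \cite{Pr2006} following Sela (see also \cite{WZ2010}), and the use of fiber slopes in its proof is taken from there.
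Friedl \cite{Fr2011} studies centralizers in a similar way, using Geometrization.
Lemma~\ref{tree} shows that this weak form is all we need, and we prove it directly, including the torus bundles and semi-bundles which \cite{Pr2006} sets aside.

\section{Geometry of generalized torsion pairs}\label{sec:geometry}

We first let a pair act on a tree.
Recall from \cite[I.6.4]{Se1980} that an automorphism of a tree without inversion is either \emph{elliptic}, with a non-empty subtree of fixed points, or \emph{hyperbolic}.
In the latter case it translates a unique line, its \emph{axis}, which lies in every non-empty invariant subtree.

\begin{lemma}\label{tree}
Let a group act on a tree without inversions, and let $g^c=g^{-1}$.
Then either $g$ and $c$ fix a common vertex, or one of $g$, $c^2$ is hyperbolic and the other fixes its axis pointwise.
\end{lemma}

\begin{proof}
If $g$ is hyperbolic, then $c$ preserves its axis and reverses the direction, so $c^2$ fixes the axis pointwise.
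Suppose that $g$ is elliptic.
Its fixed subtree $F$ is also that of $g^{-1}$, so $cF=F$.
If $c$ is hyperbolic, then $F$ contains the axis of $c$, which is the axis of $c^2$.
If $c$ fixes a vertex, then it also fixes the nearest vertex of $F$.
\end{proof}

Next we let a pair act on a plane.
Let $X$ be an irreducible Seifert fiber space with infinite fundamental group, other than a solid torus.
We use the following standard description; see \cite[\S\S2--3]{Sc1983}.
The base orbifold has a Euclidean or hyperbolic metric with geodesic boundary, so its universal cover $\Omega$ is a convex region of $\mathbb{E}^2$ or $\mathbb{H}^2$.
The fibers of $X$ lift to lines which fiber the universal cover $\widetilde X$ over $\Omega$, and each $x\in\pi_1(X)$ induces an isometry $\bar x$ of $\Omega$.
\begin{enumerate}
\item[(S1)] The kernel of $x\mapsto\bar x$ is infinite cyclic, generated by the regular fiber $h$. We have $h^x=h$ or $h^{-1}$ according as $\bar x$ preserves or reverses orientation.
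\item[(S2)] The stabilizer in $\pi_1(X)$ of a point $p\in\Omega$ is infinite cyclic. It is generated by the fiber of $X$ corresponding to $p$, which acts as a rotation whose order is the index of that fiber. In particular, $\bar x=1$ if $\bar x$ fixes two points.
\item[(S3)] If $\bar x$ has finite order, it fixes a point of $\Omega$. Otherwise, as the base is compact, it is a translation or a glide reflection along a line in $\Omega$.
\end{enumerate}

\begin{lemma}\label{plane}
Let $(g,c)$ be a generalized torsion pair of $\pi_1(X)$, and put $d=gc$.
Then one of the following holds.
\begin{enumerate}
\item[(a)] $\bar c$ and $\bar d$ are half-turns about distinct points.
\item[(b)] $g$ is a power of $h$, and $\bar c$ reverses orientation.
\item[(c)] The base is Euclidean, $\bar c$ is a glide reflection, and $\bar g$ is a non-trivial translation perpendicular to its axis.
\end{enumerate}
In particular, $X$ has an exceptional fiber of even index, or $B_X$ is non-orientable.
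\end{lemma}

\begin{proof}
We have $c^2=d^2$ and $c\ne d$.
So $c$ and $d$ do not lie in a common infinite cyclic group, and by (S2) the isometries $\bar c$ and $\bar d$ have no common fixed point.

\smallskip\noindent
\textbf{Case 1}. $\bar c^2=\bar d^2$ has finite order.

Then $\bar c$ and $\bar d$ fix points $p$ and $q$, respectively.
As they have no common fixed point, $p\ne q$ and neither isometry is trivial.
Their common square fixes both $p$ and $q$, so it is trivial.
This is (a).

\smallskip\noindent
\textbf{Case 2}. $\bar c^2=\bar d^2$ has infinite order.

Then each of $\bar c$, $\bar d$ translates a line.
If they translate a common line, they agree on it, since their squares agree.
Hence $\bar g=\bar d\bar c^{-1}=1$ by (S2), and (S1) gives (b).
Otherwise $\bar c^2$ translates two different lines, so the base is Euclidean and these lines are parallel.
A translation along one of them would preserve both.
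Thus $\bar c$ and $\bar d$ are glide reflections along distinct parallel lines with the same glide vector, and this gives (c).

\smallskip
In (a) there is a fiber of even index by (S2).
In (b) and (c), $\bar c$ reverses orientation, so $B_X$ is non-orientable.
\end{proof}

For the remaining pieces we recall two classical results.
A \emph{wall} of a $3$--manifold $X$ is a component of $\partial\widetilde X$ which covers an incompressible torus of $\partial X$.
Its stabilizer in $\pi_1(X)$ is isomorphic to $\mathbb{Z}^2$.

\begin{theorem}\label{classical}
Let $X$ be an irreducible, atoroidal $3$--manifold which is not Seifert fibered.
\begin{enumerate}
\item[(1)] \textup{(Torus theorem \cite{Feu1976,Sc1980,Ga1992,CJ1994})} Every subgroup $\mathbb{Z}^2$ of $\pi_1(X)$ stabilizes a wall.\footnote{This is often stated for incompressible boundary, and the general case follows. Cut $X$ along compressing disks until the boundary is incompressible. The subgroup is conjugate into $\pi_1(Y)$ for some component $Y$. Any incompressible torus in $Y$ is parallel to a component of $\partial X$, and the parallelism misses the disks, so it lies in $Y$. Consider a component of $\partial Y$ which meets the disks. If it is a torus, it follows that $Y=T^2\times I$. If not, $Y$ is atoroidal and not Seifert fibered. In both cases the subgroup is conjugate into the group of a boundary torus of $Y$, and hence of $X$.}
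\item[(2)] \textup{(Annulus theorem \cite{CF1976,Sc1980})} There is no $\pi_1$--injective map of an annulus into $X$ whose boundary lies on incompressible tori of $\partial X$ and whose spanning arc cannot be homotoped into $\partial X$ with its ends fixed.
\end{enumerate}
\end{theorem}

In (2), the annulus theorem replaces such a map by an embedded essential annulus with boundary on these tori, and an irreducible, atoroidal manifold containing one is Seifert fibered \cite[Lemma~1.16]{Hat}.

Let $N$ denote the twisted $I$--bundle over the Klein bottle.

\begin{lemma}\label{walls}
Let $X$ be a piece, and suppose that $1\ne u\in\pi_1(X)$ stabilizes two distinct walls.
Then $X$ is Seifert fibered.
If $X$ is neither $T^2\times I$ nor $N$, then $u$ is a power of the regular fiber.
\end{lemma}

\begin{proof}
Join the two walls by a path $\gamma$ in $\widetilde X$.
Then $\gamma$, $u\gamma$ and one path in each wall bound a singular disk.
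It projects to an annulus with core $u$, whose spanning arc lifts to a path between distinct components of $\partial\widetilde X$.
So $X$ is Seifert fibered by Theorem~\ref{classical}(2).
Having a wall, it is not a solid torus.

If the base is Euclidean, it is an annulus, a M\"obius band, or a disk with two cone points of order two, and $X$ is $T^2\times I$ or $N$.
If the base is hyperbolic, then $\bar u$ preserves two boundary lines of $\Omega$.
These are a positive distance apart, because the base is compact.
Thus $\bar u$ fixes both ends of their unique common perpendicular, and $\bar u=1$ by (S2).
\end{proof}

\begin{lemma}\label{atoroidal}
If $X$ is a piece and $\pi_1(X)$ is torsion-free and has a generalized torsion pair $(g,c)$, then $X$ is Seifert fibered.
\end{lemma}

\begin{proof}
Since $g^2\ne1$, the elements $g$ and $c$ do not commute; in particular $c\ne1$.
If $g^ic^{2j}=1$, then conjugation by $c$ gives $g^{-i}c^{2j}=1$, so $i=0$ and then $j=0$.
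Hence $\langle g,c^2\rangle\cong\mathbb{Z}^2$ by \eqref{eq:basic}.
If $X$ were not Seifert fibered, $g$ would stabilize a wall $W$ by Theorem~\ref{classical}(1).
Then $g=cg^{-1}c^{-1}$ also stabilizes $cW$, so $cW=W$ by Lemma~\ref{walls}.
This is impossible, as the stabilizer of $W$ is abelian.
\end{proof}

\section{Generalized torsion pairs in $3$--manifold groups}

\subsection{Classification of the manifolds}

In this subsection we prove Theorem~\ref{main}.
The group $G=\pi_1(M)$ acts without inversions on the tree $T$ dual to the preimage of $\mathcal{T}$ in $\widetilde M$.
A vertex $v$ is a copy of the universal cover of a piece $X_v$, and its stabilizer $G_v$ is a conjugate of $\pi_1(X_v)$.
The edges $e$ at $v$ are distinct walls of this copy, with stabilizers $G_e\cong\mathbb{Z}^2$.

A \emph{slope} is a maximal cyclic subgroup of $\mathbb{Z}^2$, and a regular fiber on a boundary torus generates one.
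Seifert fibrations of the pieces cannot induce the same slope from both sides of a torus of $\mathcal{T}$.
Indeed, they would fit together after an isotopy, and that torus could be omitted from $\mathcal{T}$.

We also recall the structure of $N$.
In $\pi_1(N)=\langle a,b\mid b^a=b^{-1}\rangle$ the boundary subgroup is $\langle a^2,b\rangle$.
So $N$ has two walls, both with this stabilizer.
The element $a$ interchanges them, and acts on $\langle a^2,b\rangle$ by the matrix $R=\mathrm{diag}(1,-1)$.
The only slopes invariant under $a$ are $\langle a^2\rangle$ and $\langle b\rangle$.
They are the fiber slopes of the Seifert fibrations of $N$ over the disk and over the M\"obius band.

\begin{proposition}\label{noaxis}
Let $w\in G$ be hyperbolic on $T$ with axis $L$.
If $u\in G$ commutes with $w$ and fixes $L$ pointwise, then $u=1$.
\end{proposition}

\begin{proof}
Suppose that $u\ne1$.
By Lemma~\ref{walls}, $X_v$ is Seifert fibered for each vertex $v$ of $L$.
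Call $v$ \emph{thick} if $X_v$ is neither $T^2\times I$ nor $N$.
At a thick vertex of $L$, the same lemma shows that $u$ is a power of the regular fiber $h_v\in G_v$.
Note that, by minimality of $\mathcal{T}$, a piece $T^2\times I$ is not adjacent to any other piece.

\smallskip\noindent
\textbf{Case 1}. $L$ has a thick vertex $v$.

Let $e$ be an edge of $L$ from $v$ to $v'$.
The slope $s\subset G_e$ containing $u$ is $\langle h_v\rangle$.
If $v'$ is thick, then also $s=\langle h_{v'}\rangle$.
Otherwise $X_{v'}=N$, and the next vertex of $L$ is the thick vertex $av$, where $a\in G_{v'}$ is as above.
Then $u$ is a power of $ah_va^{-1}$ as well, so $s$ is invariant under $a$, and is a fiber slope of $N$.
In either case $s$ is a fiber slope from both sides of $e$, a contradiction.

\smallskip\noindent
\textbf{Case 2}. $L$ has no thick vertex.

Every vertex of $L$ has valence two in $T$, so $T=L$.
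Thus $M$ is a torus bundle cut along one fiber, or a union of two copies of $N$.
All edges have the same stabilizer $P\cong\mathbb{Z}^2$.
Let $\tau\in G$ be a shortest translation of $L$, and let $A\in SL_2(\mathbb{Z})$ be its action on $P$ by conjugation.
We have $u\in P$ and $w\in P\tau^n$ for some $n\ne0$, so $A^nu=u$.
Hence the eigenvalues of $A$ are roots of unity, and $|\mathrm{tr}\,A|\le2$.

If $M$ is a torus bundle, then $A$ is its monodromy, and it has finite order or preserves a slope.
Either way $M$ is Seifert fibered, contrary to the minimality of $\mathcal{T}$.

If $M=N\cup N$, we may take $A=RR'$, where $R=\mathrm{diag}(1,-1)$ and $R'$ come from the two copies of $N$.
As $R'$ is conjugate to $R$ in $GL_2(\mathbb{Z})$, it is the identity modulo two, and
\[
R'=\begin{pmatrix}k&l\\ m&-k\end{pmatrix},\qquad k\ \text{odd},\quad k^2+lm=1.
\]
Now $\mathrm{tr}\,A=2k$, so $k=\pm1$ and $lm=0$.
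Thus $R'$ is triangular, and one of the two coordinate slopes is invariant under both $R$ and $R'$.
It is a fiber slope from both sides, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The elements $g$ and $c^2$ commute, and both are non-trivial because $G$ is torsion-free.
So Proposition~\ref{noaxis} excludes the second alternative of Lemma~\ref{tree}, and $g$ and $c$ fix a common vertex $v$ of $T$.
In other words, they are simultaneously conjugate into $\pi_1(X)$ for the piece $X=X_v$.
This piece is Seifert fibered by Lemma~\ref{atoroidal}, which proves (1).
Since $\pi_1(X)$ is infinite and non-abelian, Lemma~\ref{plane} applies and gives (2).
\end{proof}

\begin{remark}
It is also shown in \cite{HMT2024}, by means of stable commutator length, that if the group of a connected sum has a generalized torsion element of order two, then so does the group of a summand.
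This too follows from Lemma~\ref{tree}, applied to the tree of the free product, whose edge stabilizers are trivial.
Either $g$ and $c$ are simultaneously conjugate into a factor, or $g$ is hyperbolic and $c^2=1$.
In the latter case $c\ne1$, so $c$ is conjugate to an element of order two in a factor.
\end{remark}

\subsection{Classification of the pairs}

It remains to express the three cases of Lemma~\ref{plane} in terms of loops.

\begin{proof}[Proof of Theorem~\ref{classification}]
As $\mathbb{Z}$ has no generalized torsion pair, $X$ is not a solid torus, and Lemma~\ref{plane} applies.

\smallskip\noindent
\textbf{Case (a)}.
Let $p\ne q$ be the centers of $\bar c$ and $\bar d$, and let $t_0,t_1$ be the corresponding fibers of $X$, lying over $x_0,x_1\in B_X$.
Take the base point $\tilde p\in\widetilde X$ over $p$.
By (S2), both fibers have even index and $c$ is a power of $t_0$.

Choose a path $\sigma$ in $\Omega$ from $p$ to $q$ whose image $\beta$ in $B_X$ has no cone point in its interior.
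The path $\sigma$, followed by the reverse of $\bar d\sigma$, runs from $p$ to $\bar dp=\bar gp$.
Lift it to a path in $\widetilde X$ from $\tilde p$ to $g\tilde p$.
This gives a loop in $X$ which represents $g$ and projects to the folded loop $\beta\beta^{-1}$.
If $t_0\ne t_1$, we have (ii).

Suppose that $t_0=t_1$.
A shrinking of $\beta$ which passes no cone point would lift to $\Omega$, keeping the ends $p$ and $q$ fixed, and would force $p=q$.
So the folded loop is non-trivial.
Like every folded loop it preserves orientation, and we have (i).

\smallskip\noindent
\textbf{Case (b)}.
Here $g=h^n$, and $(h,c)$ is a generalized torsion pair by (S1).
Primitivity gives $n=\pm1$, and we have (iii).

\smallskip\noindent
\textbf{Case (c)}.
The convex region $\Omega$ is invariant under the independent translations $\bar g$ and $\bar c^2$, so $\Omega=\mathbb{E}^2$.
Every element of $K=\langle g,c\rangle$ has the form $g^ic^j$, and it has no fixed point in $\Omega$ unless $i=j=0$.
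Thus $K$ acts freely on $\Omega$, and $\Omega/K$ is a Klein bottle on which $g$ preserves and $c$ reverses orientation.
The bundle $\widetilde X/K\to\Omega/K$ has fiber $\mathbb{R}$, so it has a smooth section.
Composing this section with the covering $\widetilde X/K\to X$, we obtain a horizontal immersion of the Klein bottle which carries $g$ and $c$.

Finally, the base is closed, non-orientable and Euclidean.
If $\alpha_1,\dots,\alpha_r$ are the orders of its cone points, then $\sum(1-1/\alpha_i)=\chi(B_X)\le1$.
So $B_X$ is the Klein bottle with no cone point, or $\mathbb{R}P^2$ with two cone points of order two.
This is (iv), and the proof is complete.
\end{proof}

\end{document}
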